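\documentclass[letterpaper, reqno, 11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Dir}{\operatorname{Dir}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Two-dimensional Kakeya sets of smooth curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A Kakeya set of curves in $\RR^3$ has Hausdorff dimension at least 2. Guo, Guth, Nadjimzadah, Shen, and Zhang asked whether equality can occur only when a two-dimensional family of directions is compressed into a surface, and they proved that this is so for semi-algebraic families of curves. We answer the question for smooth families, and we find the exact size at which the answer changes. First, we construct a smooth H\"ormander phase that has a Kakeya set of Minkowski dimension 2, although every surface contains arcs in only a null set of directions. The $\delta$-covering number of this set exceeds $\delta^{-2}$ by a factor that grows as slowly as we wish. Second, we prove that this factor cannot be removed. For every smooth non-degenerate family, almost all of the directions that occur in a set of $\sigma$-finite area already occur in a countable collection of smooth surfaces.
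\end{abstract}

\section{Introduction}
Let $Z\subset\RR^2\times\RR^2$ be an open set, let $I\subset\RR$ be an open interval, and let $X\colon Z\times I\to\RR^2$ be smooth. For $z=(y,w)\in Z$, define
$$
\Gamma(z,t)=(X(z,t),t),\qquad \gamma_z=\{\Gamma(z,t)\colon t\in I\}\subset\RR^3.
$$
We call $y$ the \emph{direction} of the curve $\gamma_z$. The family $X$ is called \emph{non-degenerate} if the matrices
\begin{equation}\label{nonDegenerate}
D_wX\qquad\textrm{and}\qquad \begin{pmatrix} D_yX& D_wX\\ D_y\partial_tX& D_w\partial_tX\end{pmatrix}
\end{equation}
are invertible at every point. A \emph{Kakeya set} for $X$ is a set that contains a curve $\gamma_{(y,w)}$ for each direction $y$ in some disc.

The main examples come from H\"ormander's oscillatory integral operators \cite{Hor}. Let $\phi(x,t,y)$ be a smooth function for which $D_x\nabla_y\phi$ is invertible, and define $X$ and $H$ by
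\begin{equation}\label{defnXH}
\nabla_y\phi(X(z,t),t,y)=w,\qquad H(z,t)=(D_y^2\phi)(X(z,t),t,y).
\end{equation}
We call $\phi$ a \emph{H\"ormander phase} if $\partial_tH$ is invertible, and we call it positive-definite or indefinite if $\partial_tH$ has this property. Differentiating \eqref{defnXH} gives
\begin{equation}\label{derivativesOfX}
D_wX=(D_x\nabla_y\phi)^{-1},\qquad D_yX=-(D_wX)H.
\end{equation}
It follows that the curves of a H\"ormander phase form a non-degenerate family.

Wisewell \cite{Wis} proved that curved Kakeya sets in $\RR^3$ have Hausdorff dimension at least 2. This is sharp, since Bourgain \cite{Bou} found a H\"ormander phase that has a Kakeya set contained in a surface. There are positive-definite phases with the same property \cite{BG,GHI}. Better bounds are known under hypotheses that rule out such examples. Chen, Gan, Guo, Hickman, Iliopoulou, and Wright \cite{CGGHIW} obtained an improvement for a class of analytic translation-invariant phases. Guo, Liu, and Xi \cite{GLX} proved the bound $2+1/7$ for generic phases, and He and Jian \cite{HJ} proved that the dimension is 3 under Bourgain's condition. Guo, Guth, Nadjimzadah, Shen, and Zhang asked whether surfaces account for all cases of equality in Wisewell's bound \cite[Question 1.2]{GGNSZ}.

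\begin{question}[Worst-case compression]\label{mainQuestion}
Suppose that a non-degenerate family of curves in $\RR^3$ has a two-dimensional Kakeya set. Must there be a surface that contains curves from a two-dimensional family of directions?
\end{question}

They proved that the answer is yes when $X$ is semi-algebraic. They also proved that if a semi-algebraic family has no such surface, then its Kakeya sets have dimension at least $2+\kappa$ for some $\kappa>0$.

In this paper we consider smooth families, which are the setting of H\"ormander's problem. We will use a weak notion of containment. We say that $\gamma_z$ \emph{charges} a Borel set $E\subset\RR^3$ if $\{t\in I\colon\Gamma(z,t)\in E\}$ has positive measure, and we define
$$
\Dir(E)=\{y\in\RR^2\colon \gamma_{(y,w)}\ \textrm{charges}\ E\ \textrm{for some}\ w\}.
$$
Our first result shows that the answer to Question \ref{mainQuestion} is no.

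\begin{thm}[Dimension two without surfaces]\label{counterexampleThm}
Let $\omega\colon(0,1]\to[1,\infty)$ be a function with $\omega(\delta)\to\infty$ as $\delta\to0$. Then there is a smooth H\"ormander phase, with $Z=(-2,2)^4$ and $I=(-\frac14,\frac14)$, whose curves have the following properties.
\begin{enumerate}[(A)]
\item There is a compact set $K\subset\RR^3$ so that for each $y\in[-1,1]^2$, $K$ contains a curve $\gamma_{(y,w)}$ with $|w|\leq|y|/2$. For all sufficiently small $\delta$, $K$ can be covered by $\omega(\delta)\delta^{-2}$ balls of radius $\delta$.
\item If $E\subset\RR^3$ is a Borel set of $\sigma$-finite $\HH^2$ measure, then $|\Dir(E)|=0$.
\item If $w(y)$ is a $C^1$ function on a disc, with graph in $Z$, then $\bigcup_y\gamma_{(y,w(y))}$ has positive volume.
\end{enumerate}
The phase can be chosen to be positive-definite, and it can be chosen to be indefinite.
\end{thm}

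If $\omega(\delta)=1+\log(1/\delta)$, then $K$ has Hausdorff and Minkowski dimension 2. Property (B) applies to every countable union of Lipschitz surfaces. Since $|w|\leq|y|/2$ in (A), the example survives when $y$ and $w$ are restricted to an arbitrarily small disc about the origin.

Our second result says that the factor $\omega(\delta)$ is necessary. If ``two-dimensional'' is taken to mean ``of $\sigma$-finite area,'' then the answer to Question \ref{mainQuestion} is yes, in the following sense.

\begin{thm}[Finite area forces surfaces]\label{rigidityThm}
Let $X$ be a smooth non-degenerate family, and let $E\subset\RR^3$ be a Borel set of $\sigma$-finite $\HH^2$ measure. Then there are smooth surfaces $S_1,S_2,\ldots$ so that
\begin{equation}\label{rigidityEqn}
\Big|\Dir(E)\,\backslash\bigcup_j\Dir(S_j)\Big|=0.
\end{equation}
\end{thm}

The surfaces in Theorem \ref{rigidityThm} are explicit. Each one is a piece of a fan, i.e.\ a union of curves that pass through a fixed point and intersect a fixed curve. For analytic families we obtain an open set of directions.

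\begin{cor}\label{analyticCor}
Let $X$ be a real analytic non-degenerate family. Suppose that $|\Dir(E)|>0$ for some Borel set $E$ of $\sigma$-finite $\HH^2$ measure. Then there are an analytic surface $S$, a disc $Y$, an interval $J\subset I$, and an analytic map $w\colon Y\to\RR^2$, so that $\Gamma(y,w(y),t)\in S$ for all $(y,t)\in Y\times J$.
\end{cor}

\begin{rem}
The authors of \cite{GGNSZ} give their definitions for smooth families, but by default they assume that their families are analytic. The phase in Theorem \ref{counterexampleThm} is not analytic. For analytic families, we do not treat Kakeya sets that have dimension 2 and non-$\sigma$-finite area.
\end{rem}

\subsection{The area of a curved Kakeya set}
The usual proof that curved Kakeya sets have dimension at least 2 selects a single scale by pigeonholing. This loses a logarithmic factor, and by Theorem \ref{counterexampleThm} we cannot afford any unbounded loss. We will instead control all scales at once, by applying the Hardy-Littlewood maximal inequality along each curve. This also gives an endpoint version of Wisewell's bound.

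\begin{thm}[Endpoint content bound]\label{contentThm}
Let $X$ be a smooth non-degenerate family. Then each point of $Z\times I$ has a neighborhood $Z_0\times I_0$ for which there is a constant $c>0$ so that the following holds. Let $E\subset\RR^3$ be a Borel set, let $D\subset\RR^2$ be measurable, and let $\lambda>0$. Suppose that for each $y\in D$, there is a point $z=(y,w)\in Z_0$ with $|\{t\in I_0\colon\Gamma(z,t)\in E\}|\geq\lambda$. Then
\begin{equation}\label{contentBound}
\HH^2_\infty(E)\geq c\lambda^2|D|^{1/2}.
\end{equation}
\end{thm}

Both exponents are sharp. For the first, let $E$ be a ball of radius $\lambda$. For the second, take the curves in Bourgain's surface whose directions lie in a small disc.

We prove Theorem \ref{contentThm} in Section \ref{densitySec}, Theorem \ref{rigidityThm} and Corollary \ref{analyticCor} in Section \ref{surfaceSec}, and Theorem \ref{counterexampleThm} in Section \ref{exampleSec}.

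\subsection{Notation}
We write $|A|$ for the Lebesgue measure of a subset of $\RR$, $\RR^2$, or $\RR^3$. We write $\HH^2$ and $\HH^2_\infty$ for two-dimensional Hausdorff measure and content, and $B(p,r)$ for a closed ball. The map $\pi(y,w)=y$ sends a parameter to its direction. Smooth means $C^\infty$, and a surface is an embedded two-dimensional submanifold of $\RR^3$, which need not be closed. The notation $A\lesssim B$ means that $A\leq CB$, where $C$ depends only on the family $X$ and on the box $Z_0\times I_0$ under consideration.

\section{Densities along a curve}\label{densitySec}
In this section we will estimate how many curves can pass near a typical point of a fixed curve.

\subsection{Tools from geometric measure theory}
The first tool compares a measure with $\HH^2$. It follows from \cite[Theorem 6.9]{Mat}.

\begin{thm}\label{densityTheorem}
Let $\mu$ be a finite Borel measure on $\RR^3$, and let $E$ be a Borel set with $\HH^2(E)<\infty$. If $\lim_{r\to0}r^{-2}\mu(B(p,r))=0$ for $\mu$-almost every $p\in E$, then $\mu(E)=0$.
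\end{thm}

Next we recall the theorems of Hardy-Littlewood and Lebesgue; see \cite[Chapter 2]{Mat}.

\begin{thm}\label{HLTheorem}
Let $\nu$ be a finite Borel measure on $\RR$, and define
$$
M\nu(t)=\sup_{r>0}\frac{\nu([t-r,t+r])}{2r},\qquad \nu^\prime(t)=\lim_{r\to0}\frac{\nu([t-r,t+r])}{2r}.
$$
Then $|\{M\nu>\Lambda\}|\lesssim\nu(\RR)/\Lambda$ for all $\Lambda>0$. The limit $\nu^\prime$ exists almost everywhere, and it is the density of the absolutely continuous part of $\nu$.
\end{thm}

Finally, we need to choose one curve in each direction. The next statement combines the measurability of analytic sets and the Jankov-von Neumann theorem \cite[Theorems 21.10 and 18.1]{Kec} with Lusin's theorem.

\begin{lem}[Selecting one curve in each direction]\label{selectionLem}
Let $\mathcal{A}\subset\RR^2\times\RR^2$ be a Borel set. Then $\pi(\mathcal{A})$ is Lebesgue measurable. If $D\subset\pi(\mathcal{A})$ has finite positive measure, then there are a compact set $D^\prime\subset D$ with $|D^\prime|\geq|D|/2$ and a continuous map $w\colon D^\prime\to\RR^2$ whose graph is contained in $\mathcal{A}$.
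\end{lem}

If $E$ is Borel, then $z\mapsto|\{t\colon\Gamma(z,t)\in E\}|$ is a Borel function. In particular, $\Dir(E)$ is measurable.

\subsection{Small boxes}
\begin{defn}\label{smallBoxDefn}
Let $Z_0$ be an open ball and let $I_0$ be an open interval, both of diameter at most 1, with $\bar Z_0\times\bar I_0\subset Z\times I$. We call $Z_0\times I_0$ a \emph{small box} if there is a constant $C$ with the following property. For all $z,z^\prime\in Z_0$ and all distinct $s,t\in\bar I_0$, the function $\Delta=X(z^\prime,\cdot)-X(z,\cdot)$ satisfies
\begin{equation}\label{smallBoxIneq}
|z-z^\prime|\leq C\Big(|\Delta(s)|+\frac{|\Delta(t)-\Delta(s)|}{|t-s|}\Big).
\end{equation}
\end{defn}

Every point $(z_0,t_0)\in Z\times I$ lies in a small box. Indeed, when $z$ is close to $z_0$ and $s,t$ are close to $t_0$, the derivative of the map
$$
z\mapsto\Big(X(z,s),\ \int_0^1\partial_tX(z,s+u(t-s))du\Big)
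$$
is close to the second matrix in \eqref{nonDegenerate}, evaluated at $(z_0,t_0)$. These maps are therefore uniformly bi-Lipschitz on a small ball, which gives \eqref{smallBoxIneq}.

We will use three consequences of \eqref{smallBoxIneq}.
\begin{enumerate}[(S1)]
\item $|t-s||z-z^\prime|\lesssim|\Delta(s)|+|\Delta(t)|$. In particular, if $z\neq z^\prime$ then $\Delta$ has at most one zero in $\bar I_0$.
\item If $z\neq z^\prime$ and $\Delta(s)=0$, then $\Delta^\prime(s)\neq0$.
\item If $s\neq t$, then the map $z\mapsto(X(z,s),X(z,t))$ is injective on $Z_0$, and its derivative is invertible.
\end{enumerate}
For (S1), multiply by $|t-s|$. For (S2), let $t\to s$. Property (S3) follows from (S1).

\subsection{Curves passing near a point}\label{nearPointSec}
Fix a small box $Z_0\times I_0$, a compact set $D\subset\RR^2$ with $|D|>0$, and a continuous map $w\colon D\to\RR^2$ whose graph $\mathcal{Z}$ is contained in $Z_0$. Define measures $\sigma$ on $\mathcal{Z}$ and $\mu$ on $\RR^3$ by
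\begin{equation}\label{defnSigmaMu}
\sigma(A)=|\pi(A\cap\mathcal{Z})|,\qquad \mu(E)=\int|\{t\in I_0\colon\Gamma(z,t)\in E\}|\,d\sigma(z).
\end{equation}
A ball of radius $\theta$ has $\sigma$-measure $\lesssim\theta^2$. Define
$$
m(z,t,r)=\sigma\{z^\prime\colon|X(z^\prime,t)-X(z,t)|\leq r\}.
$$
Since $\partial_tX$ is bounded on the box, there is a constant $C$ so that
\begin{equation}\label{muVersusM}
\mu\big(B(\Gamma(z,t),r)\big)\leq2r\,m(z,t,Cr).
\end{equation}

Let $\mathcal{I}$ be the set of pairs $(z,z^\prime)\in\mathcal{Z}^2$ with $z\neq z^\prime$ for which $X(z,\tau)=X(z^\prime,\tau)$ for some $\tau\in\bar I_0$. By (S1), the \emph{crossing time} $\tau=\tau(z,z^\prime)$ is unique, and hence it is continuous on $\mathcal{I}$. For $z\in\mathcal{Z}$, define the measure
$$
\nu_z(A)=\sigma\{z^\prime\colon(z,z^\prime)\in\mathcal{I},\ \tau(z,z^\prime)\in A\},\qquad A\subset\RR.
$$

The next lemma says that $m(z,t,r)$ is usually $O(r)$, and that only exact intersections can prevent it from being $o(r)$. Its proof combines C\'ordoba's decomposition by angle \cite{Cor} with differentiation of measures, which is used in a similar way in the proofs of \cite[Theorem 9.7]{Mat} and \cite{PS}.

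\begin{lem}[Densities along a curve]\label{densityLem}
Let $z\in\mathcal{Z}$. Then for all $\Lambda>0$,
\begin{equation}\label{weakTypeBound}
\Big|\Big\{t\in I_0\colon\sup_{r>0}\frac{m(z,t,r)}{r}>\Lambda\Big\}\Big|\lesssim\frac{|D|^{1/2}}{\Lambda}.
\end{equation}
If $\nu_z$ is singular with respect to Lebesgue measure, then $\lim_{r\to0}m(z,t,r)/r=0$ for almost every $t\in I_0$.
\end{lem}

\begin{proof}
For $z^\prime\in\mathcal{Z}$, let $d(z^\prime)$ be the minimum of $|X(z^\prime,\cdot)-X(z,\cdot)|$ on $\bar I_0$, and let $\tau(z^\prime)$ be the first time at which this minimum is attained. Both are Borel functions of $z^\prime$. For integers $j\geq0$ and for $0\leq\eta\leq\infty$, define
$$
A_j=\{z^\prime\colon2^{-j-1}<|z^\prime-z|\leq2^{-j}\},\qquad \nu_{j,\eta}(A)=\sigma\{z^\prime\in A_j\colon d(z^\prime)\leq\eta,\ \tau(z^\prime)\in A\}.
$$
Let $m_j(t,r)$ be the contribution of $A_j$ to $m(z,t,r)$. Since $\sigma$ has no atoms, $m(z,t,r)=\sum_jm_j(t,r)$.

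Suppose that $z^\prime\in A_j$ and $|X(z^\prime,t)-X(z,t)|\leq r$. Then $d(z^\prime)\leq r$, and (S1) gives $|t-\tau(z^\prime)|\leq C2^jr$. Thus
\begin{equation}\label{mjBound}
m_j(t,r)\leq\nu_{j,\eta}\big([t-C2^jr,\ t+C2^jr]\big)\quad\textrm{whenever}\ r\leq\eta.
\end{equation}
In particular,
\begin{equation}\label{defnFj}
\sup_{r>0}m_j(t,r)/r\lesssim f_j(t),\quad\textrm{where}\ f_j=2^jM\nu_{j,\infty}.
\end{equation}

Define the real number $j_0$ by $2^{-j_0}=|D|^{1/2}$. We have
$$
2^j\sigma(A_j)\lesssim\min(2^{-j},2^j|D|)=|D|^{1/2}2^{-|j-j_0|}.
$$
Theorem \ref{HLTheorem} now gives
$$
\big|\{f_j>\Lambda2^{-|j-j_0|/2}\}\big|\lesssim\Lambda^{-1}|D|^{1/2}2^{-|j-j_0|/2}.
$$
Summing in $j$, we see that $\sum_jf_j\lesssim\Lambda$ outside a set of measure $\lesssim|D|^{1/2}/\Lambda$. This proves \eqref{weakTypeBound}. It also shows that $\sum_jf_j(t)<\infty$ for almost every $t$.

Now suppose that $\nu_z$ is singular, and fix $j$. Since $\nu_{j,0}\leq\nu_z$, the measure $\nu_{j,0}$ is singular. Therefore
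$$
\int\nu_{j,\eta}^\prime(t)dt\leq(\nu_{j,\eta}-\nu_{j,0})(\RR)=\sigma\{z^\prime\in A_j\colon0<d(z^\prime)\leq\eta\},
$$
and the right hand side tends to 0 as $\eta\to0$. By \eqref{mjBound}, for each $\eta>0$ we have
$$
\limsup_{r\to0}m_j(t,r)/r\lesssim2^j\nu^\prime_{j,\eta}(t)\quad\textrm{for almost every}\ t.
$$
We conclude that $m_j(t,r)/r\to0$ for almost every $t$. By \eqref{defnFj} and dominated convergence, the same is true for the sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contentThm}]
Let $Z_0\times I_0$ be a small box. We can assume that $|D|>0$. By Lemma \ref{selectionLem}, after replacing $D$ by a subset of at least half the measure, we can also assume that we are in the setting above and that $|\{t\in I_0\colon\Gamma(z,t)\in E\}|\geq\lambda$ for every $z\in\mathcal{Z}$.

Let $\Lambda=C|D|^{1/2}/\lambda$, where $C$ is chosen so that the set in \eqref{weakTypeBound} has measure at most $\lambda/2$. Define
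$$
G=\{(z,t)\in\mathcal{Z}\times I_0\colon\Gamma(z,t)\in E,\ \ m(z,t,r)\leq\Lambda r\ \textrm{for all}\ r>0\}.
$$
Then $(\sigma\times dt)(G)\geq\lambda|D|/2$. Cover $E$ by Borel sets of diameters $r_1,r_2,\ldots$. By \eqref{muVersusM}, if the $i$-th set intersects $\Gamma(G)$ then it has $\mu$-measure $\lesssim\Lambda r_i^2$. Thus $\lambda|D|\lesssim\Lambda\sum_ir_i^2$, which is \eqref{contentBound}.
\end{proof}

\section{From intersecting curves to surfaces}\label{surfaceSec}
In this section we will prove Theorem \ref{rigidityThm}. The main step is the following proposition, which will be used again in Section \ref{exampleSec}.

\begin{prop}\label{structureProp}
Let $X$ be a smooth non-degenerate family, and let $E$ be a Borel set of $\sigma$-finite $\HH^2$ measure. Let $\mathcal{A}\subset Z$ be a Borel set with $|\pi(\mathcal{A})|>0$, and suppose that $\gamma_z$ charges $E$ for each $z\in\mathcal{A}$. Then the following hold.
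\begin{enumerate}[(P1)]
\item There is a smooth map $\tilde w$, defined on an open subset of $\RR^2$ and with graph in $Z$, so that $|\{y\colon(y,\tilde w(y))\in\mathcal{A}\}|>0$.
\item There is a smooth surface $S$ so that $|\pi(\{z\in\mathcal{A}\colon\gamma_z\ \textrm{charges}\ S\})|>0$.
\end{enumerate}
If $X$ is analytic, then $\tilde w$ and $S$ can be chosen to be analytic.
\end{prop}

Lemma \ref{densityLem} will show that a positive proportion of all pairs of curves intersect. As in Wolff's hairbrush argument \cite{Wol}, we then consider the curves that intersect a fixed stem. With two stems, these curves form a smooth two-parameter family. Families of this type also appear in the totally geodesic condition of \cite{GGNSZ}.

\begin{proof}[Proof of Proposition \ref{structureProp}]
Cover $Z\times I$ by countably many small boxes, and cover $E$ by countably many Borel sets of finite $\HH^2$ measure. After shrinking $\mathcal{A}$, we can assume that $\HH^2(E)<\infty$, and that there is a small box $Z_0\times I_0$ so that $\mathcal{A}\subset Z_0$ and $|\{t\in I_0\colon\Gamma(z,t)\in E\}|>0$ for each $z\in\mathcal{A}$. Use Lemma \ref{selectionLem} to choose a continuous graph $\mathcal{Z}\subset\mathcal{A}$ over a compact set of positive measure. We will use the notation from Section \ref{nearPointSec}. Note that $\mu(E)>0$.

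\medskip
\noindent{\bf Step 1: Many pairs of curves intersect}\\
Suppose that $\nu_z$ is singular for $\sigma$-almost every $z$. By Lemma \ref{densityLem} and \eqref{muVersusM}, we then have $r^{-2}\mu(B(p,r))\to0$ for $\mu$-almost every $p$. Theorem \ref{densityTheorem} gives $\mu(E)=0$, which is a contradiction.

It follows that the measure $d\nu_z(t)d\sigma(z)$ on $\mathcal{Z}\times\bar I_0$ is not singular with respect to $\sigma\times dt$. Let $N$ be a Borel set with $(\sigma\times dt)(N)=0$ that carries its singular part, and define
$$
\mathcal{R}=\{(z,z^\prime)\in\mathcal{I}\colon(z,\tau(z,z^\prime))\not\in N\},\qquad\mathcal{R}_z=\{z^\prime\colon(z,z^\prime)\in\mathcal{R}\}.
$$
Then $(\sigma\times\sigma)(\mathcal{R})>0$, and for $\sigma$-almost every $z$ we have
\begin{equation}\label{absContCrossings}
\sigma\{z^\prime\in\mathcal{R}_z\colon\tau(z,z^\prime)\in A\}=0\quad\textrm{whenever}\ |A|=0.
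\end{equation}
After removing a null set from $\mathcal{R}$, we can assume that \eqref{absContCrossings} holds for every $z$.

\medskip
\noindent{\bf Step 2: Choosing two stems}\\
The set of quadruples $(z_1,z_2,z,z^\prime)$ with $z^\prime\in\mathcal{R}_{z_1}\cap\mathcal{R}_{z_2}\cap\mathcal{R}_z$ has $\sigma^4$-measure
$$
\int\big(\sigma\{z\colon(z,z^\prime)\in\mathcal{R}\}\big)^3d\sigma(z^\prime)>0.
$$
We claim that for almost all of these quadruples, $\tau(z_1,z^\prime)$ and $\tau(z_2,z^\prime)$ are distinct points of the open interval $I_0$. Since $\sigma$ has no atoms, it suffices to check this for fixed $z_1\neq z_2$. The endpoints of $I_0$ are excluded by \eqref{absContCrossings}. If $\tau(z_1,z^\prime)=\tau(z_2,z^\prime)$, then this number is the crossing time of $z_1$ and $z_2$, which does not depend on $z^\prime$. This possibility is also excluded by \eqref{absContCrossings}.

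By Fubini's theorem, we can fix $z_1$ and $z_2$ so that the set
$$
\mathcal{B}=\{z^\prime\in\mathcal{R}_{z_1}\cap\mathcal{R}_{z_2}\colon\tau(z_1,z^\prime)\ \textrm{and}\ \tau(z_2,z^\prime)\ \textrm{are distinct points of}\ I_0\}
$$
satisfies
\begin{equation}\label{manyCrossB}
\sigma\{z\colon\sigma(\mathcal{R}_z\cap\mathcal{B})>0\}>0.
\end{equation}

Let $U$ be the set of points $s=(s_1,s_2)\in I_0^2$ with $s_1\neq s_2$ for which the equations
\begin{equation}\label{defnZeta}
X(\zeta,s_1)=X(z_1,s_1),\qquad X(\zeta,s_2)=X(z_2,s_2)
\end{equation}
have a solution $\zeta\in Z_0\backslash\{z_1,z_2\}$. By (S3) and the implicit function theorem, $U$ is open, and the solution $\zeta=\zeta(s)$ is unique and smooth. By (S1), the map $\zeta$ is injective. We have $\mathcal{B}\subset\zeta(U)$, so the formula $\tilde\sigma(A)=\sigma(\mathcal{B}\cap\zeta(A))$ defines a non-zero Borel measure on $U$. By \eqref{defnSigmaMu},
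\begin{equation}\label{tildeSigmaBound}
\tilde\sigma(A)\leq|\pi\circ\zeta(A)|.
\end{equation}
Since $\pi\circ\zeta\colon U\to\RR^2$ is smooth, $\tilde\sigma$ is absolutely continuous.

By \eqref{tildeSigmaBound} and Sard's theorem, the critical set of $\pi\circ\zeta$ is $\tilde\sigma$-null. Thus there is an open set $U^\prime\subset U$ with $\tilde\sigma(U^\prime)>0$ on which $\pi\circ\zeta$ is a diffeomorphism. The set $\zeta(U^\prime)$ is the graph of a smooth map $\tilde w$, and it has positive $\sigma$-measure. This establishes (P1).

\medskip
\noindent{\bf Step 3: Many curves charge a fan}\\
For $i\in\{1,2\}$ and $a\in I_0$, define the fan
$$
F_{i,a}=\{\Gamma(\zeta(s),t)\colon s\in U,\ s_i=a,\ t\in I_0\}.
$$
Fix a point $z$ from the set in \eqref{manyCrossB}. We will show that for some $i$, the curve $\gamma_z$ charges $F_{i,a}$ for a set of $a$ of positive measure.

Let $U_z=\zeta^{-1}(\mathcal{R}_z\cap\mathcal{B})$, so $\tilde\sigma(U_z)>0$. For $s\in U_z$, define $T(s)=\tau(z,\zeta(s))$. By (S2), at least one component of $X(\zeta(s),t)-X(z,t)$ has non-zero $t$-derivative at $t=T(s)$. Since $T$ is continuous, the implicit function theorem shows that $T$ is locally the restriction of a smooth function. Thus there are an open set $V\subset U$ with $\tilde\sigma(U_z\cap V)>0$ and a smooth function $\tilde T\colon V\to\RR$ that agrees with $T$ on $U_z\cap V$.

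By Sard's theorem, the critical values of $\tilde T$ form a null set. Hence \eqref{absContCrossings} implies that $\nabla\tilde T\neq0$ at $\tilde\sigma$-almost every point of $U_z\cap V$. Since $\tilde\sigma$ is absolutely continuous, there is an index $i$ for which the set
$$
W=\{s\in U_z\cap V\colon\partial\tilde T/\partial s_{3-i}\neq0\}
$$
has positive Lebesgue measure. For a set of $a$ of positive measure, the slice $W\cap\{s_i=a\}$ has positive length. The derivative of $\tilde T$ along the line $\{s_i=a\}$ is non-zero on this slice, so $T(W\cap\{s_i=a\})$ has positive length. If $s$ lies in the slice and $t=T(s)\in I_0$, then $\Gamma(z,t)=\Gamma(\zeta(s),t)\in F_{i,a}$. Thus $\gamma_z$ charges $F_{i,a}$, as claimed.

The set $\{(a,p)\colon p\in F_{i,a}\}$ is a countable union of compact sets, so the set of pairs $(z,a)$ for which $\gamma_z$ charges $F_{i,a}$ is Borel. By \eqref{manyCrossB} and Fubini's theorem, we can fix $i$ and $a$ so that
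\begin{equation}\label{manyChargeFan}
\sigma\{z\colon\gamma_z\ \textrm{charges}\ F_{i,a}\}>0.
\end{equation}

\medskip
\noindent{\bf Step 4: Fans are surfaces}\\
Suppose that $i=1$; the other case is identical. Let $s=(a,s_2)\in U$ and let $e=\partial\zeta/\partial s_2$. Differentiating \eqref{defnZeta} in $s_2$, we obtain
$$
D_zX(\zeta,a)e=0,\qquad D_zX(\zeta,s_2)e=\partial_tX(z_2,s_2)-\partial_tX(\zeta,s_2).
$$
The second equation and (S2) show that $e\neq0$. The first equation and (S3) then show that $D_zX(\zeta,t)e\neq0$ for all $t\neq a$. Therefore $(s_2,t)\mapsto\Gamma(\zeta(a,s_2),t)$ is an immersion where $t\neq a$. It follows that $F_{1,a}$ is the union of the point $\Gamma(z_1,a)$ and countably many smooth surfaces. By \eqref{manyChargeFan}, one of these surfaces satisfies (P2).

Finally, if $X$ is analytic then so is $\zeta$, and hence so are $\tilde w$ and $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidityThm}]
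Choose a countable collection of smooth surfaces $S_j$ that maximizes the Gaussian measure of $\bigcup_j\Dir(S_j)$. The maximum is attained, since we can take the union of a maximizing sequence of collections. If \eqref{rigidityEqn} fails, then $\Dir(E)\backslash\bigcup_j\Dir(S_j)$ contains a Borel set $D$ of positive measure. Apply Proposition \ref{structureProp} with
$$
\mathcal{A}=\{z\in Z\colon\pi(z)\in D,\ \gamma_z\ \textrm{charges}\ E\}.
$$
Property (P2) gives a smooth surface $S$ with $|D\cap\Dir(S)|>0$, which contradicts maximality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{analyticCor}]
By (P2), there is an analytic surface $S$ with $|\Dir(S)|>0$. After shrinking $S$, we can assume that it is the zero set of an analytic function $g$ on an open subset of $\RR^3$. Apply (P1) with $S$ in place of $E$. The analytic function $g(\Gamma(y,\tilde w(y),t))$ vanishes on a set of positive measure, so it vanishes on a non-empty open set.
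\end{proof}

\section{A smooth phase without compression into surfaces}\label{exampleSec}
In this section we will prove Theorem \ref{counterexampleThm}. We start with a phase whose curves can be compressed into any translate of a fixed surface, and we spread the directions over a very thin Cantor set of translates. We then perturb the phase in a way that preserves these curves and makes every other curve generic. The perturbation vanishes to infinite order on a closed set. Flat functions were used for a different purpose in the Nikodym examples of Minicozzi and Sogge \cite{MS}.

\subsection{A Cantor set of surfaces}
Fix a sign $\iota\in\{1,-1\}$, and define
$$
\phi_0(x,t,y)=x\cdot y+\frac12\langle A(t)y,y\rangle,\qquad A(t)=\begin{pmatrix}t&2t^2\\2t^2&\iota t+4t^3\end{pmatrix}.
$$
This is a version of the compression examples in \cite{BG,GHI}. Its curves are given by $X_0(y,w,t)=w-A(t)y$. We have $\det A^\prime(t)=\iota-4t^2$. Thus $\phi_0$ is a H\"ormander phase for $|t|\leq1/4$; it is positive-definite if $\iota=1$ and indefinite if $\iota=-1$. If $w=(-\iota y_2/2,\ c)$, then the point $(x_1,x_2)=X_0(y,w,t)$ satisfies
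\begin{equation}\label{curveInLeaf}
x_1=-ty_1-(\iota/2+2t^2)y_2,\qquad x_2=2tx_1+c.
\end{equation}
In particular, this curve lies in the surface $P_c=\{(x_1,x_2,t)\colon x_2=2tx_1+c\}$.

Choose positive numbers $a_1\leq1/4$ and $a_{k+1}\leq a_k/4$ so that
\begin{equation}\label{choiceOfAk}
\omega(\delta)\geq4^k\quad\textrm{for all}\ 0<\delta<a_k.
\end{equation}
Define the compact set
$$
\mathcal{C}=\Big\{\pm\sum_{k\geq1}\eps_k\,(2^{-k},a_k)\colon\eps_k\in\{0,1\}\Big\}\subset\RR^2,
$$
and let $\mathcal{C}^\prime$ be its projection to the second coordinate. These sets have the following properties.
\begin{enumerate}[(C1)]
\item For each $u\in[-1,1]$, there are one or two numbers $c$ with $(u,c)\in\mathcal{C}$, and they satisfy $|c|\leq|u|/2$.
\item For each $c\in\mathcal{C}^\prime$, there is exactly one $u$ with $(u,c)\in\mathcal{C}$. The set $\mathcal{C}^\prime$ is totally disconnected.
\item If $\delta\geq a_{k+1}$, then $\mathcal{C}^\prime$ can be covered by $2^{k+1}$ intervals of length $2\delta$.
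\end{enumerate}
Property (C1) follows from binary expansion and the inequality $a_k\leq2^{-k-1}$. The other two follow from the inequality $\sum_{j>k}a_j\leq\frac43a_{k+1}\leq\frac13a_k$.

Define
$$
\mathcal{F}=\{(y,w)\colon(y_1,w_2)\in\mathcal{C},\ |y_2|\leq1,\ w_1=-\iota y_2/2\},\qquad K=\{(X_0(z,t),t)\colon z\in\mathcal{F},\ |t|\leq1/4\}.
$$

\begin{lem}\label{cantorLem}
The set $K$ satisfies Property (A) of Theorem \ref{counterexampleThm} for the curves of $\phi_0$. If $E$ is a Borel set of $\sigma$-finite $\HH^2$ measure, then for these curves we have
\begin{equation}\label{cantorDirectionsNull}
|\pi(\{z\in\mathcal{F}\colon\gamma_z\ \textrm{charges}\ E\})|=0.
\end{equation}
\end{lem}

\begin{proof}
By (C1), $K$ contains the required curves. Suppose that $a_{k+1}\leq\delta<a_k$. By \eqref{curveInLeaf} and (C3), $K$ lies within distance $2\delta$ of $2^{k+1}$ translates of a fixed compact subset of $P_0$. Thus $K$ can be covered by $O(2^k\delta^{-2})$ balls of radius $\delta$. By \eqref{choiceOfAk}, this is at most $\omega(\delta)\delta^{-2}$ when $k$ is large.

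Next we prove \eqref{cantorDirectionsNull}. The surfaces $P_c$ are disjoint, so $\HH^2(E\cap P_c)=0$ for all but countably many $c$. By (C2), the exceptional values of $c$ correspond to countably many values of $y_1$. Fix any other $y_1\in[-1,1]$, and fix one of the at most two numbers $c$ with $(y_1,c)\in\mathcal{C}$. Since $|\iota/2+2t^2|\geq3/8$, formula \eqref{curveInLeaf} defines a smooth embedding $(y_2,t)\mapsto(x_1,x_2,t)$ of $\RR\times I$ into $P_c$. The preimage of $E$ under this embedding is a null set. Thus for almost every $y_2$, the corresponding curve does not charge $E$. The result now follows from Fubini's theorem.
\end{proof}

\subsection{Jets that allow compression}
If $w(y)$ is a $C^1$ function, then by \eqref{derivativesOfX} the map $(y,t)\mapsto\Gamma(y,w(y),t)$ has Jacobian
\begin{equation}\label{jacobianFormula}
\det(D_wX)\,\det\big(Dw(y)-H(z,t)\big),\qquad z=(y,w(y)).
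\end{equation}
Katz and Rogers \cite{KR} studied this Jacobian as a function of $t$ in the case of straight lines. Its order of vanishing is the subject of the contact order conditions in \cite{DGGZ,GLX}, and it is shown in \cite{GLX} that generic phases have finite contact order. We need a form of this statement in which the perturbation is prescribed on a closed set. We will obtain it from the following dimension estimate.

Let $\mathcal{J}$ be the vector space of polynomials of degree at most 20 in $(x,t,y)\in\RR^5$. If $\phi$ is smooth and $q\in\RR^5$, let $j_q\phi\in\mathcal{J}$ be the Taylor polynomial of $\phi(q+\cdot)$ at the origin. Suppose that $P\in\mathcal{J}$ and that $D_x\nabla_yP(0)$ is invertible. Let $x(t)$ be the local solution of
\begin{equation}\label{formalCurve}
\nabla_yP(x(t),t,0)=\nabla_yP(0),\qquad x(0)=0,
\end{equation}
and let $H_P(t)=D_y^2P(x(t),t,0)$. We call $P$ \emph{exceptional} if there is a real $2\times2$ matrix $M$ with
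\begin{equation}\label{exceptionalJet}
\det(M-H_P(t))=O(|t|^{19})\quad\textrm{as}\ t\to0.
\end{equation}

\begin{lem}[Exceptional jets are rare]\label{jetLem}
The exceptional polynomials are contained in a closed semi-algebraic set $\Sigma\subset\mathcal{J}$ of codimension at least 6.
\end{lem}

\begin{proof}
We will use the basic properties of semi-algebraic sets and their dimension from \cite[Chapter 2]{BCR}. By implicit differentiation, the Taylor coefficients of $H_P$ are rational functions of the coefficients of $P$. By the Tarski-Seidenberg theorem, the set $\Sigma_0$ of exceptional polynomials is semi-algebraic. Let $\Sigma$ be its closure, which is semi-algebraic and has the same dimension.

Consider the 10-dimensional subspace
$$
L=\{\tfrac12b(t)|y|^2\colon b\in\RR[t],\ \deg b\leq9\}\subset\mathcal{J}.
$$
It suffices to show that $\Sigma_0\cap(P+L)$ has dimension at most 4 for each $P\in\Sigma_0$. Adding $\frac12b(t)|y|^2$ to $P$ does not change equation \eqref{formalCurve}, and it adds $b(t)\operatorname{Id}$ to $H_P(t)$. Since $M$ ranges over a 4-dimensional space, it is enough to prove that for each $M$, there are at most two polynomials $b$ of degree at most 9 with
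$$
Q(t,b(t))=O(|t|^{19}),\quad\textrm{where}\ Q(t,u)=\det(M-H_P(t)-u\operatorname{Id}).
$$

Suppose that $b_1,b_2,b_3$ are distinct polynomials with this property. For each $t$, $Q(t,\cdot)$ is a monic quadratic. By Lagrange interpolation, for small $t\neq0$ we have
$$
1=\sum_{i=1}^3\frac{Q(t,b_i(t))}{\prod_{j\neq i}(b_i(t)-b_j(t))}.
$$
Each denominator vanishes to order at most 18 at $t=0$. Thus the right hand side tends to 0 as $t\to0$, which is impossible.
\end{proof}

\begin{lem}[Flat perturbations]\label{perturbationLem}
Let $F\subset\RR^5$ be a closed set and let $\eps>0$. Then there is a smooth function $\psi\colon\RR^5\to\RR$ with $\Vert\psi\Vert_{C^3(\RR^5)}<\eps$, so that $\psi$ vanishes to infinite order on $F$, and
$$
j_q(\phi_0+\psi)\not\in\Sigma\quad\textrm{for all}\ q\in\RR^5\backslash F.
$$
\end{lem}

\begin{proof}
We follow the proof of Thom's transversality theorem. Let $\mathcal{V}$ be the space of smooth functions on $\RR^5$ that vanish to infinite order on $F$ and whose $C^k$ norms are all finite. With these norms, $\mathcal{V}$ is a Fr\'echet space. For each compact set $R\subset\RR^5\backslash F$, define
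$$
\mathcal{G}_R=\{\psi\in\mathcal{V}\colon j_q(\phi_0+\psi)\not\in\Sigma\ \textrm{for all}\ q\in R\}.
$$
Since $\Sigma$ is closed, $\mathcal{G}_R$ is open.

We claim that $\mathcal{G}_R$ is dense. Let $\psi\in\mathcal{V}$, and let $\chi\in C_c^\infty(\RR^5\backslash F)$ equal 1 on a neighborhood of $R$. For each $q$, the map $j_q\colon\mathcal{J}\to\mathcal{J}$ is a linear isomorphism. If $P\in\mathcal{J}$ and $\psi+\chi P\not\in\mathcal{G}_R$, then $P$ lies in the image of $R\times\Sigma$ under the smooth map
$$
(q,P^\prime)\mapsto j_q^{-1}\big(P^\prime-j_q(\phi_0+\psi)\big).
$$
By Lemma \ref{jetLem}, $\RR^5\times\Sigma$ is a finite union of manifolds of dimension less than $\dim\mathcal{J}$, so this image is a null set. Thus $\psi+\chi P\in\mathcal{G}_R$ for arbitrarily small $P$, which proves the claim.

Write $\RR^5\backslash F$ as a countable union of compact sets $R$. By Baire's theorem, the intersection of the corresponding sets $\mathcal{G}_R$ is dense in $\mathcal{V}$.
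\end{proof}

\subsection{Proof of Theorem \ref{counterexampleThm}}
Apply Lemma \ref{perturbationLem} to the closed set
$$
F=\{(x,t,y)\in\RR^5\colon(y,\ x+A(t)y)\in\mathcal{F}\},
$$
where $\eps>0$ is a small absolute constant. Let $\phi=\phi_0+\psi$. By the contraction mapping principle, for each $z=(y,w)$ and each $t$ the equation
\begin{equation}\label{perturbedCurves}
x+A(t)y+\nabla_y\psi(x,t,y)=w
\end{equation}
has a unique solution $x=X(z,t)$. This solution is smooth by the implicit function theorem. On $Z\times I$ we have $\partial_tX=O(1)$, and thus $\partial_tH=A^\prime(t)+O(\eps)$. Hence $\phi$ is a H\"ormander phase. It is positive-definite if $\iota=1$ and indefinite if $\iota=-1$.

There are two types of curves. If $z\in\mathcal{F}$, then $(X_0(z,t),t,y)\in F$ for all $t$. Since $\nabla_y\psi=0$ on $F$, the point $X_0(z,t)$ solves \eqref{perturbedCurves}. Thus these curves are the same for $\phi$ and $\phi_0$. In particular, Lemma \ref{cantorLem} gives Property (A).

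If $z\in Z\backslash\mathcal{F}$, then the point $q=(X(z,t),t,y)$ does not lie in $F$ for any $t$. Indeed, if it did then \eqref{perturbedCurves} would give $w=X(z,t)+A(t)y$, and hence $z\in\mathcal{F}$. Therefore $j_q\phi$ is not exceptional. The Taylor expansion of $H(z,\cdot)$ at $t$ up to degree 18 involves only derivatives of $\phi$ at $q$ of order at most 20, so it agrees with the expansion of $H_{j_q\phi}$ at 0. Comparing with \eqref{exceptionalJet}, we conclude that
\begin{equation}\label{isolatedZeros}
\textrm{the zeros of}\ t\mapsto\det(M-H(z,t))\ \textrm{are isolated, for all}\ z\in Z\backslash\mathcal{F}\ \textrm{and all}\ M.
\end{equation}

Next we verify Property (B). Let $E$ be a Borel set of $\sigma$-finite $\HH^2$ measure, and define
$$
\mathcal{A}=\{z\in Z\backslash\mathcal{F}\colon\gamma_z\ \textrm{charges}\ E\}.
$$
By \eqref{cantorDirectionsNull}, it suffices to show that $|\pi(\mathcal{A})|=0$. Suppose not, and let $\tilde w$ be the smooth map from Property (P1) of Proposition \ref{structureProp}. By Fubini's theorem, the set
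$$
G=\{(y,t)\colon(y,\tilde w(y))\in\mathcal{A},\ t\in I,\ \Gamma(y,\tilde w(y),t)\in E\}
$$
has positive measure. By \eqref{jacobianFormula} and \eqref{isolatedZeros}, the map $(y,t)\mapsto\Gamma(y,\tilde w(y),t)$ has non-zero Jacobian at almost every point of $G$. This map sends $G$ into $E$, so $E$ has positive volume. This is impossible for a set of $\sigma$-finite $\HH^2$ measure.

It remains to verify Property (C). Let $w(y)$ be a $C^1$ function on a disc. Its graph cannot be contained in $\mathcal{F}$: by (C2), the function $w_2$ would then be constant, and so would $y_1$. Choose $y$ in the interior of the disc with $(y,w(y))\not\in\mathcal{F}$. By \eqref{isolatedZeros}, the Jacobian \eqref{jacobianFormula} is non-zero for some $t\in I$, so the union of the curves contains an open set. This completes the proof. \qed

\end{document}
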